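\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}

\title{Adjoint Gaussian Riesz transforms\\ and Meyer's inequalities at $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the adjoints of the Gaussian Riesz transforms of every order are of weak type $(1,1)$, with a constant that is independent of the dimension and grows less than linearly in the order. This gives an endpoint for Meyer's inequalities on Wiener space: the $k$-fold divergence, and the power $k/2$ of the Ornstein-Uhlenbeck operator, map the Sobolev space $\D^{k,1}$ to weak $L^1$. Weak $L^1$ cannot be replaced by $L^1$: the norm of the $k$-fold divergence from $\D^{k,1}$ to $L^1$ has order $n^{k/2}$ in dimension $n$.
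\end{abstract}

\section{Introduction}

Analysis on Wiener space rests on estimates for the Gaussian measure $d\gamma(x)=(2\pi)^{-n/2}e^{-|x|^2/2}dx$ on $H=\R^n$ whose constants do not depend on $n$. The operators involved are the gradient $D$, its adjoint in $L^2(\gamma)$,
$$
\delta u=\sum_{j=1}^n (x_ju_j-\partial_ju_j),
$$
called the divergence or Skorokhod integral, and the Ornstein-Uhlenbeck operator $N=\delta D=-\Delta+x\cdot\nabla$. Give tensors their Hilbert-Schmidt norm, and write $\|f\|_{\D^{k,p}}=\sum_{j=0}^k\|D^jf\|_p$. Meyer's inequalities (see \cite{meyer} and \cite[Section 1.5]{nualart}) state, in particular, that
\begin{equation}\label{eq:meyer}
\|N^{k/2}f\|_p\le C_{k,p}\|f\|_{\D^{k,p}},\qquad
\|\delta^ku\|_p\le C_{k,p}\|u\|_{\D^{k,p}},\qquad 1<p<\infty .
\end{equation}
The second one is the standard tool for defining multiple Skorokhod integrals. Both follow from the $L^p$ boundedness of
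$$
S_k:=\delta^k(N+k)^{-k/2},
$$
which is the adjoint of the Riesz transform $R_k:=D^kN^{-k/2}$. We ask here what remains of these estimates when $p=1$.

In a fixed dimension the answer is known. The transform $R_k$ is of weak type $(1,1)$ if $k\le2$, and is not if $k\ge3$, even on the line \cite{fgs,fs,gmst}. Aimar, Forzani and Scotto \cite{afs} discovered that the transforms built from $\delta$ behave better: they are of weak type $(1,1)$ for every order. Their proof uses Calder\'on-Zygmund theory and a covering argument. Its constants depend on $n$, so it says nothing about Wiener space.

For low orders, dimension-free weak type bounds have recently become available. Ouyang, Spector and Stockdale \cite{oss} obtained one for the Euclidean vector Riesz transform, replacing the Calder\'on-Zygmund decomposition by an obstacle problem. For the Gaussian transform $R_1$ see Guti\'errez and Manfredi \cite{gm}, and for related work on Gaussian divergence inequalities see Chen, Chewi, Lu and Zhang \cite{cclz}. Applied to $S_k$, the obstacle method would write $F=G+(N+k)^{k/2}W$, with $G$ bounded and $W$ supported on a small set. The second term is mapped to $\delta^kW$, which vanishes off that set. However, the decomposition requires that $-(N+k)^{k/2}$ generate a positive semigroup, and this restricts the argument to $k\le2$.

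Our main result covers all orders. Throughout, $V$ is a finite dimensional real Hilbert space, and $\|g\|_{L^{1,\infty}}=\sup_{\lambda>0}\lambda\,\gamma(|g|>\lambda)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n,k\ge1$, all $V$, and all $F\in L^2(\gamma;H^{\otimes k}\otimes V)$,
$$
\|S_kF\|_{L^{1,\infty}}\le C\,k^{3/4}\log(k+1)\,\|F\|_1 .
$$
\end{theorem}

Thus $S_k$ extends continuously to $L^1$. Replacing $N+k$ by $N+1$ only affects the dependence on $k$, because the binomial series shows that $(I-(k-1)(N+k)^{-1})^{-k/2}$ has norm at most $k^{k/2}$ on $L^1$. Theorem \ref{thm:main} is therefore a dimension-free, tensor-valued form of the theorem of \cite{afs}.

It yields the endpoint of \eqref{eq:meyer}. By a \emph{test function} we mean a smooth function which, together with each of its derivatives, has at most polynomial growth.

\begin{theorem}\label{thm:meyer}
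For each $k\ge1$ there is a constant $C_k$, depending only on $k$, with the following properties.
\begin{enumerate}[(i)]
\item For all test functions $f:\R^n\to V$ and $u:\R^n\to H^{\otimes k}\otimes V$,
$$
\|N^{k/2}f\|_{L^{1,\infty}}\le C_k\|f\|_{\D^{k,1}},\qquad
\|\delta^ku\|_{L^{1,\infty}}\le C_k\|u\|_{\D^{k,1}}.
$$
\item The least $\kappa$ such that $\|\delta^ku\|_1\le\kappa\|u\|_{\D^{k,1}}$ for all test functions $u:\R^n\to H^{\otimes k}$ satisfies
$$
\binom{n+k-1}{k}^{1/2}\le\kappa\le C_k\,n^{k/2}.
$$
\end{enumerate}
\end{theorem}

The lower bound in (ii) is a short consequence of Kirchheim and Kristensen's quantitative form \cite{kk} of Ornstein's non-inequality \cite{orn}. It shows that a weak type conclusion is the best one can ask for on Wiener space.

To prove Theorem \ref{thm:main} we set $A=N+k$ and solve the obstacle problem for a small power $A^\alpha$, however large $k$ may be. This gives $F=G+A^\alpha W$, where $W$ lives on a small set $\Omega$. The remainder is expanded with a reproducing formula:
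$$
S_kA^\alpha W=\frac1{\Gamma(\frac k2-\alpha)}\int_0^\infty t^{k/2}\delta^ke^{-tA}W\,\frac{dt}{t^{1+\alpha}}.
$$
It no longer vanishes off $\Omega$. In exchange, the non-locality of $A^\alpha$ provides a bound for
$$
\int_0^\infty\int_{\Omega^c}e^{-tN}|W|\,d\gamma\,\frac{dt}{t^{1+\alpha}} .
$$
We therefore have to dominate the kernel of $t^{k/2}\delta^ke^{-tA}$ by the Mehler kernel at a later time. In a fixed dimension, pointwise comparisons of this kind are combined with a reproducing formula by Portal \cite[Section 3]{portal}. Their constants depend on $n$. We show that a dimension-free comparison holds for the integrated kernels, once $\Omega$ has been enlarged by a maximal function. The reason is Gaussian isoperimetry: enlarging a set gains more measure than a Hermite polynomial can concentrate on it.

Section 2 fixes the notation and derives Theorem \ref{thm:main} from the results of the following three sections. These deal, in turn, with the kernel comparison (Section 3), the decomposition (Section 4), and the remainder (Section 5). Section 6 contains the proof of Theorem \ref{thm:meyer} and the passage to Wiener space.

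\section{Preliminaries}

The facts recalled here can be found in \cite[Chapter 1]{nualart}, unless another reference is given. All operators act componentwise in $V$. Norms and inner products of functions refer to $\gamma$, and $C$ denotes absolute constants.

The semigroup $P_t=e^{-tN}$ is given by Mehler's formula
$$
P_tf(y)=\int f(e^{-t}y+s_tz)\,d\gamma(z),\qquad s_t:=\sqrt{1-e^{-2t}}\le\sqrt{2t}.
$$
It is self-adjoint, $P_t1=1$, and $|P_tf|\le P_t|f|$. The $m$-th chaos is the eigenspace of $N$ with eigenvalue $m\in\{0,1,\dots\}$, and $J_m$ is the orthogonal projection onto it. On test functions we have
\begin{equation}\label{eq:comm}
D^kN=(N+k)D^k,\qquad N\delta^k=\delta^k(N+k),\qquad \delta^kD^k=\prod_{i=0}^{k-1}(N-i).
\end{equation}
Consequently $D^k$ maps the $(m+k)$-th chaos to the $m$-th, $\delta^k$ maps in the opposite direction, and both maps have $L^2$ norm $\sqrt{(m+k)!/m!}$. It follows that $R_k$, defined to be zero on constants, and its adjoint $S_k$ are contractions on $L^2$.

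Until the end of Section 5 we fix $k\ge1$, and write
$$
A:=N+k,\qquad K_t:=\delta^ke^{-tA}=S_kA^{k/2}e^{-tA}.
$$
For $t>0$ the operator $K_t$ is bounded on $L^2$, with adjoint $D^kP_t$.

We use three classical dimension-free inequalities. The first is Stein's maximal theorem \cite[Chapter III]{stein}:
\begin{equation}\label{eq:stein}
\big\|\sup_{t>0}P_t|f|\big\|_2\le C\|f\|_2 .
\end{equation}
The second is Nelson's hypercontractivity \cite{nelson}: $\|P_tf\|_p\le\|f\|_2$ when $p-1=e^{2t}$. If $Q$ is $V$-valued and belongs to the $k$-th chaos, then $|Q|\le e^{kt}P_t|Q|$, and so
\begin{equation}\label{eq:hyper}
\|Q\|_p\le(p-1)^{k/2}\|Q\|_2,\qquad p\ge2 .
\end{equation}
The third is the Gaussian isoperimetric inequality \cite{borell,st}. Let $\gamma_1$ be the standard Gaussian measure on $\R$, and let $\Psi(r)=\gamma_1([r,\infty))$. For every Borel set $B\subset\R^n$ and every $a>0$,
\begin{equation}\label{eq:iso}
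\gamma(B)=\Psi(r)\quad\Longrightarrow\quad\gamma(\{z:\operatorname{dist}(z,B)<a\})\ge\Psi(r-a).
\end{equation}

Our reproducing formula is the following.

\begin{lemma}\label{lem:repro}
Let $0<\alpha\le\frac14$ and $\beta=\frac k2-\alpha$. For every $H^{\otimes k}\otimes V$-valued function $W$ in the $L^2$ domain of $A^\alpha$,
$$
S_kA^\alpha W=\lim_{\varepsilon\to0}\frac1{\Gamma(\beta)}\int_\varepsilon^\infty t^{\beta-1}K_tW\,dt\qquad\text{in }L^2 .
$$
\end{lemma}

\begin{proof}
The expression under the limit equals $S_k\psi(\varepsilon A)A^\alpha W$, where $\psi(s)=\Gamma(\beta)^{-1}\int_s^\infty r^{\beta-1}e^{-r}dr$. Since $0\le\psi\le1$ and $\psi(s)\to1$ as $s\to0$, the spectral theorem gives the result.
\end{proof}

With a Borel set $\Omega\subset\R^n$ we associate the closed set
$$
E(\Omega):=\Big\{x\in\R^n:\ \sup_{t>0}P_t1_\Omega(x)\le\tfrac1{12}\Big\}.
$$
By \eqref{eq:stein} and Chebyshev's inequality,
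\begin{equation}\label{eq:E}
\gamma(E(\Omega)^c)\le C\gamma(\Omega).
\end{equation}
For $0<\alpha\le\frac14$ let $c_\alpha=\alpha/\Gamma(1-\alpha)$, so that
\begin{equation}\label{eq:frac}
s^\alpha=c_\alpha\int_0^\infty(1-e^{-ts})\frac{dt}{t^{1+\alpha}},\qquad s\ge0 .
\end{equation}
The interaction between a function $W$ and the complement of $\Omega$ is measured by
$$
I_\alpha(W,\Omega):=c_\alpha\int_0^\infty\int|W|\,P_t1_{\Omega^c}\,d\gamma\,\frac{dt}{t^{1+\alpha}} .
$$

We can now explain how the later sections fit together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda>0$ and $\alpha=(4+\log k)^{-1}$. Proposition \ref{prop:dec} provides a decomposition $F=G+A^\alpha W$ and a set $\Omega$ such that
$$
\|G\|_2^2\le\lambda\|F\|_1,\qquad \lambda\gamma(\Omega)+I_\alpha(W,\Omega)\le\|F\|_1 .
$$
Put $E=E(\Omega)$. Since $k^{2\alpha}\le e^2$, Proposition \ref{prop:rem} gives
$$
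\int_E|S_kA^\alpha W|\,d\gamma\le C\alpha^{-1}k^{\frac34+2\alpha}I_\alpha(W,\Omega)\le Ck^{3/4}\log(k+1)\|F\|_1 .
$$
Using \eqref{eq:E}, and the fact that $S_k$ is a contraction on $L^2$, we obtain
\begin{align*}
\gamma(|S_kF|>\lambda)
&\le\gamma(E^c)+\frac4{\lambda^2}\|S_kG\|_2^2+\frac2\lambda\int_E|S_kA^\alpha W|\,d\gamma\\
&\le Ck^{3/4}\log(k+1)\frac{\|F\|_1}{\lambda}.\qedhere
\end{align*}
\end{proof}

\section{Kernel estimates}

The aim of this section is the following comparison.

\begin{proposition}\label{prop:kernel}
Let $\Omega\subset\R^n$ be a Borel set, and let $\phi:\R^n\to V$ be a Borel function with $|\phi|\le1_{E(\Omega)}$. Then, for all $t>0$ and $y\in\R^n$,
$$
|D^kP_t\phi(y)|\le4\sqrt{k!}\,(2t)^{-k/2}\,P_{10kt}1_{\Omega^c}(y).
$$
\end{proposition}

It matters that the right hand side is linear in $P_{10kt}1_{\Omega^c}$. The Cauchy-Schwarz inequality would give a square root, which cannot be controlled by $I_\alpha$. We need two lemmas.

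\begin{lemma}\label{lem:tail}
Let $B\subset\R^n$ be a Borel set and $B^+=\{z:\operatorname{dist}(z,B)<3\sqrt k\}$. For every $V$-valued $Q$ in the $k$-th chaos,
$$
\int_B|Q|\,d\gamma\le2\|Q\|_2\,\gamma(B^+).
$$
\end{lemma}

\begin{proof}
We may assume that $\|Q\|_2=1$ and that $q:=\gamma(B)\in(0,1)$. Write $q=\Psi(r)$ and $a=3\sqrt k$. If $r\le a$, then $\gamma(B^+)\ge\frac12$ by \eqref{eq:iso}, and the claim follows from $\|Q\|_1\le1$.

Suppose that $r>a$. Then \eqref{eq:iso} gives
\begin{equation}\label{eq:gain}
\gamma(B^+)\ge\Psi(r-a)=\int_r^\infty e^{as-a^2/2}\,d\gamma_1(s)\ge e^{ar/2}q .
\end{equation}
By the Cauchy-Schwarz inequality,
$$
\tfrac12=\int_r^\infty e^{rs-r^2/2}\,d\gamma_1(s)\le q^{1/2}e^{r^2/2},
$$
so that $q^{-1}\le4e^{r^2}$. Choose $p=2+r^2/k$. Then $q^{-1/p}\le2e^k$, and
$$
(p-1)^{k/2}\le(1+r/\sqrt k)^k\le e^{r\sqrt k}.
$$
H\"older's inequality and \eqref{eq:hyper} now yield
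$$
\int_B|Q|\,d\gamma\le q^{1-1/p}(p-1)^{k/2}\le2e^{k+r\sqrt k}q .
$$
As $r>3\sqrt k$, we have $k+r\sqrt k\le\frac43r\sqrt k\le ar/2$. The claim follows from \eqref{eq:gain}.
\end{proof}

The next lemma says that $P_T1_{\Omega^c}$ is bounded below on the parabolic cones based at points of $E(\Omega)$.

\begin{lemma}\label{lem:cone}
If $x\in E(\Omega)$, $T>0$ and $|h|\le\sqrt{2T}$, then $P_T1_{\Omega^c}(x+h)\ge\frac12$.
\end{lemma}

\begin{proof}
Let $v=e^{-T}h/s_T$. Then $|v|=|h|(e^{2T}-1)^{-1/2}\le1$. Translating by $v$ in Mehler's formula, and applying the Cauchy-Schwarz inequality, we get
\begin{align*}
P_T1_\Omega(x+h)&=\int1_\Omega(e^{-T}x+s_Tz)\,e^{v\cdot z-|v|^2/2}\,d\gamma(z)\\
&\le\big(P_T1_\Omega(x)\big)^{1/2}e^{|v|^2/2}\le(e/12)^{1/2}<\tfrac12.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Fix $t$, $y$, and a unit tensor $\Theta\in H^{\otimes k}\otimes V$. Regard $\Theta$ as a constant function and put $Q=\delta^k\Theta$. This function belongs to the $k$-th chaos, and $\|Q\|_2\le\sqrt{k!}$. In Mehler's formula, a derivative in $y$ equals $e^{-t}/s_t=(e^{2t}-1)^{-1/2}$ times the corresponding derivative in $z$. Hence
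$$
\langle D^kP_t\phi(y),\Theta\rangle=(e^{2t}-1)^{-k/2}\int\langle\phi(e^{-t}y+s_tz),Q(z)\rangle\,d\gamma(z).
$$
This is an identity between integral kernels, so it holds for all bounded Borel functions $\phi$. Let $B=\{z:e^{-t}y+s_tz\in E(\Omega)\}$. By Lemma \ref{lem:tail},
\begin{equation}\label{eq:step}
|\langle D^kP_t\phi(y),\Theta\rangle|\le(2t)^{-k/2}\int_B|Q|\,d\gamma\le2\sqrt{k!}\,(2t)^{-k/2}\gamma(B^+).
\end{equation}

Put $T=(10k-1)t$, so that $T\ge9kt$. If $z\in B^+$, then $e^{-t}y+s_tz=x+h$ with $x\in E(\Omega)$ and $|h|\le3\sqrt k\,s_t\le\sqrt{2T}$. Lemma \ref{lem:cone} therefore gives
$$
P_{10kt}1_{\Omega^c}(y)=\int(P_T1_{\Omega^c})(e^{-t}y+s_tz)\,d\gamma(z)\ge\tfrac12\gamma(B^+).
$$
Insert this in \eqref{eq:step} and take the supremum over $\Theta$.
\end{proof}

\section{The obstacle decomposition}

The idea of decomposing a function by means of a fractional obstacle problem is that of \cite{oss}; see also \cite{gm}. We need a Hilbert space valued version which keeps track of the term $I_\alpha$, and we give a full proof.

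\begin{proposition}\label{prop:dec}
Let $0<\alpha\le\frac14$, $\lambda>0$, and $F\in L^2(\gamma;H^{\otimes k}\otimes V)$. There exist $G\in L^2$, and $W$ in the $L^2$ domain of $A^\alpha$, such that $F=G+A^\alpha W$ and, with $\Omega=\{W\ne0\}$,
\begin{enumerate}[(i)]
\item $\lambda\gamma(\Omega)+I_\alpha(W,\Omega)\le\int_\Omega|F|\,d\gamma$,
\item $|G|\le\lambda$ almost everywhere, and $\|G\|_1\le\|F\|_1$.
\end{enumerate}
In particular, $\|G\|_2^2\le\lambda\|F\|_1$.
\end{proposition}

\begin{proof}
The set $\mathcal C=\{G\in L^2:|G|\le\lambda\text{ a.e.}\}$ is convex and weakly compact. Since $A\ge1$, the convex functional $G\mapsto\|A^{-\alpha/2}(F-G)\|_2^2$ is continuous on $L^2$, and hence has a minimiser $G\in\mathcal C$. Let $W$ be a Borel representative of $A^{-\alpha}(F-G)$. Minimality implies
$$
\int\langle W,G'-G\rangle\,d\gamma\le0\qquad\text{for all }G'\in\mathcal C .
$$
Define $\sigma=W/|W|$ on $\Omega$ and $\sigma=0$ elsewhere. The choice $G'=\lambda\sigma$ gives $\int\langle W,G\rangle\,d\gamma\ge\lambda\|W\|_1$. As $\langle W,G\rangle\le\lambda|W|$ almost everywhere, we conclude that
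\begin{equation}\label{eq:sat}
G=\lambda\sigma\qquad\text{almost everywhere on }\Omega .
\end{equation}
By \eqref{eq:frac} and the spectral theorem, the functions
$$
U_\varepsilon:=c_\alpha\int_\varepsilon^\infty(W-e^{-tA}W)\frac{dt}{t^{1+\alpha}}
$$
converge in $L^2$ to $A^\alpha W=F-G$ as $\varepsilon\to0$.

\smallskip
\noindent\emph{Proof of (i).} Since $|e^{-tA}W|\le P_t|W|$, we have
$$
\int\langle W-e^{-tA}W,\sigma\rangle\,d\gamma\ge\int|W|\,d\gamma-\int_\Omega P_t|W|\,d\gamma=\int|W|\,P_t1_{\Omega^c}\,d\gamma .
$$
Integrate over $t>\varepsilon$ and let $\varepsilon\to0$. By monotone convergence and \eqref{eq:sat},
$$
I_\alpha(W,\Omega)\le\int\langle F-G,\sigma\rangle\,d\gamma\le\int_\Omega|F|\,d\gamma-\lambda\gamma(\Omega).
$$

\noindent\emph{Proof of (ii).} As $W$ vanishes on $\Omega^c$,
$$
\int_{\Omega^c}|U_\varepsilon|\,d\gamma\le c_\alpha\int_0^\infty\int_{\Omega^c}P_t|W|\,d\gamma\,\frac{dt}{t^{1+\alpha}}=I_\alpha(W,\Omega).
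$$
The same bound holds for the limit $F-G$. Using \eqref{eq:sat} and (i), we obtain
\[
\|G\|_1\le\lambda\gamma(\Omega)+\int_{\Omega^c}|F|\,d\gamma+I_\alpha(W,\Omega)\le\|F\|_1.\qedhere
\]
\end{proof}

\section{The remainder term}

\begin{proposition}\label{prop:rem}
Let $\alpha$, $\beta$ and $W$ be as in Lemma \ref{lem:repro}, and define
$$
\Xi:=\frac1{\Gamma(\beta)}\int_0^\infty t^{\beta-1}|K_tW|\,dt .
$$
Then $|S_kA^\alpha W|\le\Xi$ almost everywhere and, for every Borel set $\Omega$,
$$
\int_{E(\Omega)}\Xi\,d\gamma\le C\alpha^{-1}k^{\frac34+2\alpha}\,I_\alpha(W,\Omega).
$$
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{lem:repro}, on passing to an almost everywhere convergent subsequence. For the second, write $E=E(\Omega)$. Duality and Proposition \ref{prop:kernel} give, for each $t>0$,
\begin{align*}
\int_E|K_tW|\,d\gamma&=\sup_{|\phi|\le1_E}\int\langle W,D^kP_t\phi\rangle\,d\gamma\\
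&\le4\sqrt{k!}\,(2t)^{-k/2}\int|W|\,P_{10kt}1_{\Omega^c}\,d\gamma .
\end{align*}
Multiply by $t^{\beta-1}/\Gamma(\beta)$ and integrate in $t$. Since $\beta-\frac k2=-\alpha$, a change of variable yields
$$
\int_E\Xi\,d\gamma\le\frac{4(10k)^\alpha}{c_\alpha}\cdot\frac{2^{-k/2}\sqrt{k!}}{\Gamma(\frac k2-\alpha)}\;I_\alpha(W,\Omega).
$$
Finally, $c_\alpha\ge\alpha/\Gamma(\frac34)$, and Stirling's formula gives
$$
2^{-k/2}\sqrt{k!}\le Ck^{\frac14}\Big(\frac k{2e}\Big)^{k/2},\qquad
\Gamma(\tfrac k2-\alpha)\ge C^{-1}k^{-\frac12-\alpha}\Big(\frac k{2e}\Big)^{k/2},
$$
uniformly in $k\ge1$ and $0<\alpha\le\frac14$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. For the higher orders, the same argument gives a maximal inequality.

\begin{corollary}
If $k\ge3$, then Theorem \ref{thm:main} holds with $\sup_{s>0}|P_sS_kF|$ in place of $S_kF$.
\end{corollary}

\begin{proof}
By continuity in $s$, we may restrict the supremum to rational $s$. Decompose $F=G+A^\alpha W$ as in the proof of Theorem \ref{thm:main}. By \eqref{eq:stein}, the function $\sup_s|P_sS_kG|$ has $L^2$ norm at most $C\|G\|_2$. By \eqref{eq:comm}, $P_sK_t=K_{t+s}$. Since $\beta\ge1$, Lemma \ref{lem:repro} gives
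$$
|P_sS_kA^\alpha W|\le\frac1{\Gamma(\beta)}\int_s^\infty(t-s)^{\beta-1}|K_tW|\,dt\le\Xi
$$
almost everywhere. We conclude as before.
\end{proof}

\section{Meyer's inequalities}

\begin{proof}[Proof of Theorem \ref{thm:meyer}(i)]
Let $\Pi=\sum_{m<k}J_m$ and $M=\prod_{i=1}^k(N+i)^{-1}$. Checking on each chaos with \eqref{eq:comm}, we find that every Hilbert space valued test function $g$ satisfies
$$
g=\Pi g+\delta^kMD^kg .
$$
Apply $N^{k/2}$ to this identity with $g=f$, and $\delta^k$ to it with $g=u$. This gives
\begin{equation}\label{eq:factor}
\begin{split}
N^{k/2}f&=N^{k/2}\Pi f+S_k\big[(N+k)^kMD^kf\big],\\
\delta^ku&=\delta^k\Pi u+S_{2k}\big[(N+2k)^kMD^ku\big].
\end{split}
\end{equation}
The resolvent $(N+i)^{-1}=\int_0^\infty e^{-it}P_t\,dt$, where $i$ is a positive integer, has norm at most $1/i$ on Hilbert space valued $L^1$. For $\ell\ge i$, the operator $(N+\ell)(N+i)^{-1}=I+(\ell-i)(N+i)^{-1}$ therefore has norm at most $\ell/i$. Hence
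$$
\|(N+\ell)^kM\|_{L^1\to L^1}\le\ell^k/k!,\qquad\ell\ge k,
$$
and Theorem \ref{thm:main} controls the last term in each line of \eqref{eq:factor}.

For the other two terms, note that $D^mJ_mg=J_0D^mg=\int D^mg\,d\gamma$. Thus $\sqrt{m!}\,\|J_mg\|_2\le\|D^mg\|_1$, and $\|\Pi g\|_2\le\|g\|_{\D^{k,1}}$. On the range of $\Pi$, the $L^2$ norms of $N^{k/2}$ and $\delta^k$ are at most $(2k)^{k/2}$. Since $\|\cdot\|_{L^{1,\infty}}\le\|\cdot\|_2$, the result follows.
\end{proof}

For part (ii) we use the following special case of \cite[Theorem 1.3]{kk}. Here $\operatorname{Sym}^kH\subset H^{\otimes k}$ is the space of symmetric tensors.

\begin{theorem}[Kirchheim and Kristensen]\label{thm:kk}
Let $Y$ be a finite dimensional Hilbert space, and let $\Lambda$ be a linear functional on $\operatorname{Sym}^kH\otimes Y$. If
$$
\int_{\R^n}|\Lambda(D^k\varphi)|\,dx\le c\int_{\R^n}|D^k\varphi|\,dx\qquad\text{for all }\varphi\in C_c^\infty(\R^n;Y),
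$$
then $\|\Lambda\|\le c$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:meyer}(ii)]
\emph{Lower bound.} Let $\varphi\in C_c^\infty(\R^n;H^{\otimes k})$, and apply the inequality defining $\kappa$ to $u_\varepsilon(x)=\varepsilon^{k-n}\varphi(x/\varepsilon)$. As $\varepsilon\to0$, all terms with fewer than $k$ derivatives tend to zero in $L^1$, and the Gaussian density tends to a constant on the support of $u_\varepsilon$. We obtain
$$
\int_{\R^n}\Big|\sum_{i_1,\dots,i_k}\partial_{i_1}\cdots\partial_{i_k}\varphi_{i_1\dots i_k}\Big|\,dx\le\kappa\int_{\R^n}|D^k\varphi|\,dx .
$$
The sum on the left is the trace of $D^k\varphi$, regarded as an operator on $H^{\otimes k}$. By Theorem \ref{thm:kk}, $|\operatorname{tr}\xi|\le\kappa|\xi|$ for all $\xi\in\operatorname{Sym}^kH\otimes H^{\otimes k}$. Take for $\xi$ the orthogonal projection onto $\operatorname{Sym}^kH$. It has trace $d=\binom{n+k-1}{k}$ and Hilbert-Schmidt norm $\sqrt d$, so $\kappa\ge\sqrt d$.

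\smallskip
\noindent\emph{Upper bound.} Let $\rho=(n+|x|^2)^{1/2}$ and $b=x/\rho$. Then $|b|\le1$ and
$$
\delta b\ge\frac{|x|^2-n}{\rho}=\rho-\frac{2n}\rho\ge|x|-2\sqrt n .
$$
For a test function $v$ with values in $H\otimes V$, multiply by $|v|$ and integrate by parts. This gives $\int|x||v|\,d\gamma\le\|Dv\|_1+2\sqrt n\|v\|_1$. Since $|\delta v|\le|x||v|+\sqrt n|Dv|$, we get
$$
\|\delta v\|_1\le2\sqrt n\,\|v\|_{\D^{1,1}} .
$$
Up to the order of the indices, $D^j\delta v$ is the sum of $\delta D^jv$ and $j$ copies of $D^{j-1}v$; here $\delta$ contracts the original $H$-index of $v$. As $V$ was arbitrary, it follows that $\|\delta v\|_{\D^{j,1}}\le C_j\sqrt n\,\|v\|_{\D^{j+1,1}}$. We apply this $k$ times.
\end{proof}

We end with the infinite dimensional statement. Let $\gamma$ now be the product Gaussian measure on $\R^{\N}$, and let $H=\ell^2$. Every Wiener space takes this form after a choice of orthonormal basis in its Cameron-Martin space. Call a function cylindrical if it is a test function of finitely many variables and has finitely many non-zero components. The Sobolev space $\D^{k,1}(H^{\otimes j})\subset L^1(\gamma;H^{\otimes j})$ is the completion of the cylindrical functions in the norm $\|\cdot\|_{\D^{k,1}}$.

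\begin{corollary}
On Wiener space the following hold.
\begin{enumerate}[(i)]
\item The operators $N^{k/2}$ and $\delta^k$ extend uniquely to continuous operators from $\D^{k,1}(\R)$ and $\D^{k,1}(H^{\otimes k})$, respectively, to $L^{1,\infty}(\gamma)$.
\item For every $k\ge1$ there is $u\in\D^{k,1}(H^{\otimes k})$ such that $\delta^ku\notin L^1(\gamma)$.
\item For every $u\in\D^{1,1}(H)$, the series $\sum_j(x_ju_j-\partial_ju_j)$ converges unconditionally to $\delta u$ in $L^{1,\infty}(\gamma)$, and hence in probability.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{thm:meyer}(i) and the completeness of $L^{1,\infty}$.

If $\delta^k$ took all its values in $L^1$, its graph in $\D^{k,1}\times L^1$ would be closed by (i). It would then be bounded from $\D^{k,1}$ to $L^1$, which contradicts Theorem \ref{thm:meyer}(ii) for large $n$. This proves (ii).

For a finite set $\Sigma\subset\N$, let $u_\Sigma=\sum_{j\in\Sigma}u_je_j$. The map $u\mapsto u_\Sigma$ is a contraction on $\D^{1,1}(H)$. The identity $\delta u_\Sigma=\sum_{j\in\Sigma}(x_ju_j-\partial_ju_j)$ holds for cylindrical $u$, and extends to all $u$ because both sides are continuous for convergence in probability. If $\Sigma$ increases to $\N$, then $u_\Sigma\to u$ in $\D^{1,1}(H)$ by dominated convergence. Thus (iii) follows from (i).
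\end{proof}

\begin{thebibliography}{99}

\bibitem{afs} H. Aimar, L. Forzani, R. Scotto, On Riesz transforms and maximal functions in the context of Gaussian harmonic analysis. \emph{Trans. Amer. Math. Soc.} 359 (2007), 2137--2154.

\bibitem{borell} C. Borell, The Brunn-Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{cclz} F. Chen, S. Chewi, J. Lu, M. S. Zhang, Sharp Gaussian divergence and Bernstein-Markov inequalities. arXiv:2609.32851.

\bibitem{fgs} E. B. Fabes, C. E. Guti\'errez, R. Scotto, Weak-type estimates for the Riesz transforms associated with the Gaussian measure. \emph{Rev. Mat. Iberoam.} 10 (1994), 229--281.

\bibitem{fs} L. Forzani, R. Scotto, The higher order Riesz transform for Gaussian measure need not be of weak type $(1,1)$. \emph{Studia Math.} 131 (1998), 205--214.

\bibitem{gmst} J. Garc\'{\i}a-Cuerva, G. Mauceri, P. Sj\"ogren, J. L. Torrea, Higher-order Riesz operators for the Ornstein-Uhlenbeck semigroup. \emph{Potential Anal.} 10 (1999), 379--407.

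\bibitem{gm} C. E. Guti\'errez, J. Manfredi, A direct obstacle proof of a dimension-free weak-type $(1,1)$ bound for the Gaussian Riesz transforms. arXiv:2610.26478.

\bibitem{kk} B. Kirchheim, J. Kristensen, On rank one convex functions that are homogeneous of degree one. \emph{Arch. Ration. Mech. Anal.} 221 (2016), 527--558.

\bibitem{meyer} P.-A. Meyer, Transformations de Riesz pour les lois gaussiennes. \emph{S\'eminaire de Probabilit\'es XVIII}, Lecture Notes in Math. 1059, Springer, 1984, 179--193.

\bibitem{nelson} E. Nelson, The free Markoff field. \emph{J. Funct. Anal.} 12 (1973), 211--227.

\bibitem{nualart} D. Nualart, \emph{The Malliavin calculus and related topics}. Second edition, Springer, 2006.

\bibitem{orn} D. Ornstein, A non-inequality for differential operators in the $L_1$ norm. \emph{Arch. Ration. Mech. Anal.} 11 (1962), 40--49.

\bibitem{oss} Y. Ouyang, D. Spector, C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform. Preprint, 2026.

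\bibitem{portal} P. Portal, Maximal and quadratic Gaussian Hardy spaces. \emph{Rev. Mat. Iberoam.} 30 (2014), 79--108.

\bibitem{stein} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood-Paley theory}. Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{st} V. N. Sudakov, B. S. Tsirel'son, Extremal properties of half-spaces for spherically invariant measures. \emph{J. Soviet Math.} 9 (1978), 9--18.

\end{thebibliography}

\end{document}
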